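\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\tr}{\intercal}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tuple}[1]{\langle #1\rangle}

\begin{document}

\title{Expected Stopping Time and Positivity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov chain collects rewards until a random time, whose distribution is
chosen by an adversary subject only to having mean~$T$. Chatterjee and Doyen
proved that comparing the worst-case expected reward with a threshold is
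inter-reducible with the Positivity problem and with the Markov reachability
problem. We give a short, self-contained proof of this theorem. It consists of
one elementary lemma and a cycle of three many-one reductions, each verified by
a single identity, and it uses nothing about the long-run behavior of Markov
chains. The same lemma leads to a linear program that approximates the value of
a Markov decision process, which lowers the known bound for that problem from
exponential space to exponential time.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\em Stochastic models with an uncertain horizon.}
The expected reward that a finite Markov chain accumulates in $T$ steps is
obtained by $T$ matrix-vector products. Often, however, only the average
duration of a process is known. A safe estimate of its reward is then the
infimum over all stopping-time distributions with mean~$T$, where the stopping
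time is drawn independently of the run. This infimum is called the
\emph{value}. The \emph{exact value problem} asks whether the value is below a
given threshold~$\theta$.

\smallskip\noindent{\em Previous and our results.}
Chatterjee and Doyen introduced this criterion for graphs, where it can be
optimized in polynomial time~\cite{CD19}. For Markov chains they proved that the
exact value problem is inter-reducible with the Positivity problem, whose
decidability is open, and with the inequality variant of Markov
reachability~\cite[Theorem~3.1]{CD24}. For Markov decision processes (MDPs)
they showed that the value can be approximated in exponential space.
Our contributions are the following.
\begin{itemize}
\item We give a new proof of the inter-reducibility theorem
(Section~\ref{sec:exact}). It relies on no outside result, and all its
reductions are many-one.
\item As a by-product, we show that the value of an MDP can be approximated in
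exponential time (Section~\ref{sec:mdp}). The inter-reducibility proof does not
depend on this part.
\end{itemize}

\smallskip\noindent{\em Why the proof is shorter.}
Let $u_t$ be the expected reward accumulated up to time~$t$. The value is below
$\theta$ exactly when the sequence $u$ drops below a certain line, which is
determined by $\theta$, $T$, and the terms $u_t$ with $t<T$. In~\cite{CD24} the
reductions to and from the exact value problem are both organized around the
\emph{asymptote} of~$u$. This brings in steady-state and relative-gain vectors,
an effective rate of convergence, a separate treatment of periodic chains, and a
case analysis on slopes. That proof also passes through an auxiliary problem
of~\cite{AAOW15}, and it imports from~\cite{CD19} the reduction to two-point
distributions.

The asymptote is not needed in either direction. For every Markov chain, the gap
between the line and $u_t$ is itself an entry of the powers of an explicit
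matrix, so it already is an instance of Positivity. Conversely, for $T=1$ and
$\theta=u_0$ the line is horizontal whatever the chain does later, and a
telescoping sum turns a reachability question into the question whether $u$ ever
drops below~$u_0$.

\smallskip\noindent{\em Comparison with related work.}
Several ingredients are taken from earlier work. The line in
Lemma~\ref{lem:line} is the ``bottom line'' of~\cite[Section~3.2.3]{CD24}, and
the lemma is a threshold form of the geometric interpretation of~\cite{CD19};
we prove it directly. Telescoping weights and the choice $T=1$ appear
in~\cite[Section~3.2.2]{CD24}. A related reduction from Markov reachability to
energy constraints is given in~\cite{ABKOP24}. The stochastic matrix in
Lemma~\ref{lem:pos-to-reach} is Turakainen's construction~\cite{Tur69,Tur75},
which we include with its proof. Other reductions from Positivity to Markov
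reachability are due to Akshay, Antonopoulos, Ouaknine, and
Worrell~\cite{AAOW15} and, with a smaller dimension, to Vahanwala~\cite{Vah23}.
Those two papers do not consider stopping times. Our contribution lies in the
two direct reductions to and from the exact value problem
(Lemmas~\ref{lem:reach-to-value} and~\ref{lem:value-to-pos}), and in the linear
program for MDPs.

\section{Preliminaries}

Let $\nat=\{0,1,2,\dots\}$. Vectors are row vectors, $e=(1,\dots,1)$, and
$\norm{\cdot}$ is the largest absolute value of an entry. We write $M^t_{i,j}$
for the $(i,j)$ entry of the matrix~$M^t$.

For a probability distribution $\delta$ on $\nat$ with finite mean and a real
sequence $u$ with $|u_t|=O(t)$, the series
$\E_\delta(u)=\sum_t\delta(t)\,u_t$ converges absolutely. For $T\ge0$, the
\emph{value} of $u$ is
\[
  \val(u,T)=\inf\{\E_\delta(u)\mid \delta \text{ has mean } T\}.
\]
We state the next two problems in the same form as~\cite{CD24}. Up to a change
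of sign, the first is the complement of the problem studied in~\cite{OW14}.

\medskip\noindent{\bf Positivity problem.}
The input is a square integer matrix $A$. Is $A^t_{1,2}>0$ for some $t\ge1$?

\medskip\noindent{\bf Markov reachability${}^{>}$ problem.}
The input is a rational stochastic matrix $M$ and a rational $r>0$. Is
$M^t_{1,2}>r$ for some $t\ge1$?

\section{Markov Chains}

\subsection{Definitions}

A \emph{Markov chain} $\tuple{M,\mu,w}$ on the vertices $1,\dots,n$ is given by
a stochastic matrix $M$, an initial distribution $\mu$, and a weight vector $w$,
all rational. Its \emph{utilities} are
\[
  u_t=\sum_{i=0}^{t}\mu M^i w^\tr \qquad (t\in\nat).
\]
Since $|u_t|\le(t+1)\norm{w}$, the value $\val(u,T)$ is defined and finite.

\medskip\noindent{\bf Exact value problem with expected stopping time.}
The input is a Markov chain and two rationals $T\ge0$ and $\theta$. Is
$\val(u,T)<\theta$?

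\subsection{Hardness of the exact value problem}\label{sec:exact}

\begin{thm}[{\cite[Theorem~3.1]{CD24}}]\label{thm:main}
Each of the following problems has a many-one reduction to the other two:
Positivity, Markov reachability${}^{>}$, and the exact value problem with
expected stopping time.
\end{thm}

After one lemma about sequences, we prove the theorem by a cycle of reductions:
\[
\text{Positivity}
\xrightarrow{\ \text{Lemma~\ref{lem:pos-to-reach}}\ }
\text{Markov reachability}^{>}
\xrightarrow{\ \text{Lemma~\ref{lem:reach-to-value}}\ }
\text{exact value}
\xrightarrow{\ \text{Lemma~\ref{lem:value-to-pos}}\ }
\text{Positivity}.
\]

\subsubsection{Geometric interpretation}

Among the lines through the point $(T,\theta)$ that stay weakly below $u$ before
time~$T$, take the one of least slope. This line alone determines whether the
value is below~$\theta$.

\begin{lem}\label{lem:line}
Let $u$ be a real sequence with $|u_t|=O(t)$, let $T>0$, and let $\theta$ be
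real. Put
\[
  b=\max_{s\in\nat,\ s<T}\frac{\theta-u_s}{T-s},
  \qquad
  \ell_t=\theta+b\,(t-T).
\]
Then $\val(u,T)<\theta$ if and only if $u_t<\ell_t$ for some $t\in\nat$.
\end{lem}

\begin{proof}
Every distribution $\delta$ with mean $T$ has $\E_\delta(\ell)=\theta$. So if
$u_t\ge\ell_t$ for all $t$, then $\val(u,T)\ge\theta$.

Conversely, suppose $u_t<\ell_t$. By the choice of $b$, we have $u_s\ge\ell_s$
for all $s<T$, and hence $t\ge T$. Fix an $s<T$ that attains the maximum, so
that $u_s=\ell_s$. Let $\delta$ put mass $p=\frac{T-s}{t-s}\in(0,1]$ on $t$ and
mass $1-p$ on $s$. Then $\delta$ has mean $T$, and
$\E_\delta(u)=\theta+p\,(u_t-\ell_t)<\theta$.
\end{proof}

\subsubsection{Reduction of Positivity to Markov reachability}

Following Turakainen, we hide the given matrix in a small perturbation of the
uniform stochastic matrix.

\begin{lem}\label{lem:pos-to-reach}
Positivity reduces to Markov reachability${}^{>}$.
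\end{lem}

\begin{proof}
Given an $n\times n$ integer matrix $A$, let $N=n+2$ and define the $N\times N$
matrix
\[
  B=\begin{pmatrix}
      A   & 0 & -Ae^\tr\\
      -eA & 0 & eAe^\tr\\
      0   & 0 & 0
    \end{pmatrix}.
\]
Column $n+1$ and row $n+2$ of $B$ are zero, so a walk from $1$ to $2$ along
nonzero entries of $B$ visits neither $n+1$ nor $n+2$. Hence
$B^t_{1,2}=A^t_{1,2}$.

Let $J$ be the $N\times N$ matrix with all entries $1/N$. Then $J^2=J$, and
$JB=BJ=0$ because all rows and columns of $B$ sum to zero. For
$\varepsilon=1/(N+N\norm{B})$, the matrix $M=J+\varepsilon B$ is stochastic, and
$M^t=J+\varepsilon^tB^t$ for all $t\ge1$. Therefore
\[
  M^t_{1,2}=\tfrac1N+\varepsilon^tA^t_{1,2}\qquad(t\ge1),
\]
and the instance $(M,r)$ with $r=1/N$ has the same answer as $A$.
\end{proof}

\subsubsection{Reduction of Markov reachability to the exact value problem}

We choose the weights so that the utilities telescope.

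\begin{lem}\label{lem:reach-to-value}
Markov reachability${}^{>}$ reduces to the exact value problem.
\end{lem}

\begin{proof}
Given $(M,r)$, add two vertices $p$ and $q$ to $M$. The chain starts in $p$,
moves to $q$, and from $q$ moves to each old vertex $v$ with probability
$M_{1,v}$. From then on it follows $M$. With $I$ the identity matrix, the
weights are
\[
  w(p)=0,\qquad w(q)=r-M_{1,2},\qquad
  w(v)=I_{v,2}-M_{v,2}\ \text{ for old vertices } v.
\]
At a time $t\ge2$ the distribution of the chain is the first row of $M^{t-1}$,
so the expected weight at that time is $M^{t-1}_{1,2}-M^t_{1,2}$. Summing gives
$u_0=0$ and
\[
  u_t=r-M^t_{1,2}\qquad(t\ge1).
\]
Take $T=1$ and $\theta=0$. In Lemma~\ref{lem:line} we then have $b=0$ and
$\ell_t=0$ for all $t$. Thus $\val(u,1)<0$ if and only if $M^t_{1,2}>r$ for some
$t\ge1$.
\end{proof}

\subsubsection{Reduction of the exact value problem to Positivity}

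We add to the chain one coordinate that accumulates the gap between the line and
the utilities.

\begin{lem}\label{lem:value-to-pos}
The exact value problem reduces to Positivity.
\end{lem}

\begin{proof}
Let $\tuple{M,\mu,w}$, $T$, and $\theta$ be given. If $T=0$, the value is $u_0$,
and we output a fixed instance with the correct answer. Otherwise, compute the
rational $b$ of Lemma~\ref{lem:line} from the finitely many utilities before
time~$T$, and let $d_t=\ell_t-u_t$. By that lemma, $\val(u,T)<\theta$ if and
only if $d_t>0$ for some $t\ge0$. Since $\mu M^te^\tr=1$, we have
\begin{equation}\label{eq:gap}
  d_t=d_{t-1}+\mu M^t(be-w)^\tr\qquad(t\ge1).
\end{equation}
Define the $(n+2)\times(n+2)$ matrix
\[
  A=\begin{pmatrix}
      0 & d_0        & \mu M\\
      0 & 1          & 0\\
      0 & (be-w)^\tr & M
    \end{pmatrix}.
\]
Its first row is $(0,d_0,\mu M)$, and \eqref{eq:gap} gives
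$(0,d_{t-1},\mu M^t)\,A=(0,d_t,\mu M^{t+1})$ for $t\ge1$. By induction,
\[
  A^{t+1}_{1,2}=d_t\qquad(t\ge0).
\]
Multiplying $A$ by a positive common denominator of its entries preserves the
signs in all its powers, and gives the required integer matrix.
\end{proof}

Lemmas~\ref{lem:pos-to-reach}, \ref{lem:reach-to-value},
and~\ref{lem:value-to-pos} close the cycle, which proves Theorem~\ref{thm:main}.

\begin{rem}
Each reduction increases the dimension by two. The first two take polynomial
time, and the third takes time polynomial in $T$ and in the size of the input.
Composing the first two shows that the exact value problem is Positivity-hard
already for $T=1$, $\theta=0$, and chains with a single, aperiodic recurrent
class.
\end{rem}

\section{Markov Decision Processes}\label{sec:mdp}

Lemma~\ref{lem:line} also gives a short route to the approximation theorem for
MDPs in~\cite[Section~4.3]{CD24}, with a better bound.

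\subsection{Definitions}

An \emph{MDP} $\M=\tuple{V,\Act,\tau,\mu,w}$ has finite sets $V$ of vertices and
$\Act$ of actions, a distribution $\tau(v,a)$ over $V$ for each vertex $v$ and
action $a$, an initial distribution $\mu$, and a weight vector $w$. All numbers
are rational. A \emph{strategy} $\sigma$ maps each nonempty finite sequence of
vertices to a distribution over actions. It induces a random path
$v_0v_1\dots$ and utilities $u^\sigma_t=\sum_{i=0}^t\E^\sigma_\mu(w(v_i))$. The
value of $\M$ is
\[
  \val(\M,T)=\sup_\sigma\val(u^\sigma,T).
\]
A strategy is \emph{pure memoryless} if it always plays the same action in a
given vertex. We use two textbook facts about average
reward~\cite[Chapters~8 and~9]{Put94}.
\begin{enumerate}
\item[(F1)] For every stochastic matrix $P$, the linear system
\[
  Pg^\tr=g^\tr,\qquad w^\tr=g^\tr+(I-P)h^\tr
\]
has a solution $(g,h)$. The vector $g$, called the \emph{gain}, is unique.
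\item[(F2)] There is a pure memoryless strategy $\sigma^*$ whose transition
matrix has a gain $g$ such that, for all strategies $\sigma$ and all initial
vertices $v$,
\[
  \limsup_{t\to\infty}\frac1t\sum_{i=0}^{t-1}\E^\sigma_v(w(v_i))\le g(v).
\]
\end{enumerate}
From now on $P$ is the transition matrix of $\sigma^*$, and $(g,h)$ is a
solution of (F1) for $P$. Gaussian elimination gives such a solution with
polynomially many bits. The gain of a pure memoryless strategy is its average
reward, so $\sigma^*$ can be found in exponential time by trying all such
strategies and maximizing $ge^\tr$.

\subsection{Approximation of the optimal value}

\begin{thm}\label{thm:mdp}
Given an MDP $\M$ and rationals $T\ge0$ and $\varepsilon>0$, all in binary, one
can compute $\val(\M,T)$ up to additive error $\varepsilon$ in exponential time.
\end{thm}

The case $T=0$ is trivial, so let $T>0$. As in~\cite{CD24}, we plan up to a
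horizon $H\ge1$ and then switch to~$\sigma^*$. The new point is that a single
linear constraint, \eqref{eq:tail} below, accounts for everything after the
horizon.

We use the standard state-action variables $x_{t,v,a}\ge0$ for $0\le t\le H$,
and write $p_t(v)=\sum_a x_{t,v,a}$. Two more real variables $y$ and $b$
describe a line. Let $\lambda_H$ be the supremum of $y$ subject to
\begin{align}
  &p_0=\mu,\qquad p_{t+1}=\sum_{v,a}x_{t,v,a}\,\tau(v,a)
     &&(0\le t<H),\label{eq:flow}\\
  &\sum_{i=0}^{t}p_iw^\tr\ge y+b\,(t-T)
     &&(0\le t\le H),\label{eq:above}\\
  &p_H\,g^\tr\ge b.\label{eq:tail}
\end{align}

\begin{lem}\label{lem:lp}
We have $\lambda_H-2\norm{h}\,T/H\le\val(\M,T)\le\lambda_H$.
\end{lem}

\begin{proof}
For the upper bound, fix a strategy $\sigma$ with utilities $u$, and let
$y=\val(u,T)$. Lemma~\ref{lem:line} with $\theta=y$ gives a slope $b$ such that
$u_t\ge y+b(t-T)$ for all~$t$. Let $x_{t,v,a}$ be the probability under $\sigma$
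of being in $v$ and playing $a$ at time~$t$. Then \eqref{eq:flow} and
\eqref{eq:above} hold. Apply (F2) to the continuation of $\sigma$ after each of
the finitely many histories $v_0\dots v_H$. This gives
$p_Hg^\tr\ge\limsup_t u_t/t\ge b$, which is \eqref{eq:tail}. Hence
$y\le\lambda_H$.

For the lower bound, let $(x,y,b)$ be feasible. Consider the strategy that, in
vertex $v$ at a time $t<H$, plays $a$ with probability $x_{t,v,a}/p_t(v)$
(arbitrarily if $p_t(v)=0$), and that follows $\sigma^*$ from time $H$ on. Let
$u$ be its utilities. By \eqref{eq:flow}, its distribution at each time
$t\le H$ is $p_t$. By (F1) and \eqref{eq:tail}, for all $k\ge1$,
\[
  u_{H+k}-u_H=\sum_{i=1}^{k}p_HP^iw^\tr
  =k\,p_Hg^\tr+p_H(P-P^{k+1})h^\tr\ge kb-2\norm{h}.
\]
Together with \eqref{eq:above}, this shows that
$u_t\ge y+b(t-T)-2\norm{h}\,t/H$ for all $t\in\nat$. Taking the expectation
under any distribution with mean $T$ gives $\val(u,T)\ge y-2\norm{h}\,T/H$.
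\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdp}]
Take $H=1+\lceil2\norm{h}\,T/\varepsilon\rceil$, which is at most exponential in
the size of the input. By Lemma~\ref{lem:lp}, $\lambda_H$ is finite and within
$\varepsilon$ of $\val(\M,T)$. It is the optimum of a rational linear program of
exponential size, and linear programs are solvable in polynomial
time~\cite{Kha79}.
\end{proof}

\section{Conclusion}

The equivalence of the exact value problem with Positivity and Markov
reachability follows from one line through $(T,\theta)$ and three explicit
constructions. The same line reduces approximation in MDPs to linear
programming. We have not revisited the approximation algorithm of~\cite{CD24}
for Markov chains, whose dependence on $\varepsilon$ is logarithmic and thus
better than that of Theorem~\ref{thm:mdp}. We leave open whether MDPs admit such
a dependence, and whether the reduction to Positivity can be made polynomial
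when $T$ is written in binary.

\end{document}
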